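\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Harm}{\mathcal{H}}
\newcommand{\ep}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}

\begin{document}

\title[Antisymmetric solutions of the porous medium equation]{Long-time asymptotics for antisymmetric solutions of the porous medium equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider solutions with zero mass of
\[ u_t=\Delta(|u|^{m-1}u)\quad\text{in }\R^n\times\R_+, \]
for arbitrary $m>1$ and $n\ge2$. We prove that every solution with odd, integrable initial data of finite first moment converges, after rescaling, to the self-similar dipole of Hulshof and V\'azquez. The data may be large and need not vanish on any hyperplane. In the plane we obtain the same result for multipoles of every order. For compactly supported data with zero mass and no symmetry, we show that all rescaled limits are axially symmetric, and that their potentials lie between those of two self-similar solutions. We do not decide whether these two solutions coincide.
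\end{abstract}

\maketitle

\section{Introduction and main results}

The long-time behavior of a diffusion in the whole space is usually dictated by the first conserved moment which does not vanish. For the heat equation, a solution with nonzero mass approaches a multiple of the heat kernel. If the mass is zero and the vector
\[ M:=\int_{\R^n}x\,u(x,0)\,dx \]
is not, then it approaches a derivative of the heat kernel in the direction $-M$. This self-similar solution is called a \emph{dipole}.

\medskip

We study the corresponding question for the porous medium equation
\begin{equation}\label{eq:pme}
u_t=\Delta\phi(u)\quad\text{in }\R^n\times\R_+,\qquad \phi(u):=|u|^{m-1}u,\quad m>1.
\end{equation}
Solutions with nonzero mass converge to a Barenblatt solution (see Friedman and Kamin \cite{FK}, Kamin and V\'azquez \cite{KV91}, and the book \cite{V}). In one dimension, Kamin and V\'azquez \cite{KV91} proved that compactly supported solutions with zero mass and $M\neq0$ converge to the dipole of Barenblatt and Zel'dovich \cite{BZ}. A refinement on the half-line is due to Cort\'azar, Quir\'os and Wolanski \cite{CQW}. In several dimensions the dipole was constructed by Hulshof and V\'azquez \cite{HV}, as a nonnegative solution of the Dirichlet problem in a half-space. The half-space theory applies to the Cauchy problem when the data are odd across a hyperplane, because the solution then vanishes on that hyperplane for all time.

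Whether the dipole attracts solutions with no such hyperplane has, to our knowledge, remained open. The $L^1$ contraction is of little use here, since the dipole itself tends to zero in $L^1$. In this paper we answer the question, for all $m>1$ and $n\geq2$, when the data change sign under some orthogonal map. The main example is $u_0(-x)=-u_0(x)$. Such data may have any number of nodal domains, and the nodal hyperplane appears only in the limit.

\medskip

The argument also covers higher moments in the plane. We fix an integer $k\ge1$ and assume throughout that $n\ge2$ and that
\begin{equation}\label{eq:standing}
\begin{gathered}
\text{either $k=1$, or $n=2$ and all data and solutions}\\
\text{are invariant under the rotation by $2\pi/k$.}
\end{gathered}
\end{equation}
Let $\Harm$ be the space of homogeneous harmonic polynomials of degree $k$, with the inner product $(\cdot,\cdot)$ of $L^2(\partial B_1)$. The \emph{moment} of a function $f$ is the element $p\in\Harm$ such that $\int hf\,dx=(h,p)$ for all $h\in\Harm$. It is conserved by \eqref{eq:pme}, and for $k=1$ it is a positive multiple of $M\cdot x$. The equation and the moment are both invariant under the rescaling
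\[
u^\sigma(x,t):=\sigma^\alpha u(\sigma^\beta x,\sigma t),\qquad
\beta:=\frac1{(n+k)(m-1)+2},\quad \alpha:=(n+k)\beta .
\]
We call $U$ a \emph{multipole solution} if it solves \eqref{eq:pme} for $t>0$ and, for some constant $A$,
\begin{equation}\label{eq:class}
\|U(\cdot,t)\|_\infty\le At^{-\alpha}\quad\text{and}\quad\int|x|^{k+1}|U(x,t)|\,dx\le At^\beta\quad\text{for all }t>0 .
\end{equation}
It is \emph{self-similar} if $U^\sigma=U$ for all $\sigma>0$. For $k=1$, a multipole solution has the initial trace $-M\cdot\nabla\delta_0$, and the definition imposes no symmetry. Our first result shows that symmetry follows.

\begin{thm}\label{thm:structure}
If $U$ is a multipole solution with moment $p$, then
\begin{equation}\label{eq:monotone}
U(x,t)\ge U(y,t)\quad\text{whenever}\quad |x|=|y|\ \text{ and }\ p(x)\ge p(y).
\end{equation}
For each $p\in\Harm\setminus\{0\}$ there is exactly one multipole solution $D_p$ with moment $p$ which is odd across the nodal hyperplanes of $p$. It is self-similar and has compact support at each time.
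\end{thm}

We put $D_0:=0$. For $k=1$, the function $D_p$ is the dipole of \cite{HV}, and for $k\ge2$ it is the analogous solution in a sector, extended by reflection. The new assertion in Theorem~\ref{thm:structure} is \eqref{eq:monotone}. It leads to our main result.

\begin{thm}\label{thm:convergence}
Suppose that $(1+|x|^k)u_0\in L^1(\R^n)$ and that $u_0\circ O=-u_0$ for some orthogonal map $O$. Let $p$ be the moment of $u_0$, and let $u$ solve \eqref{eq:pme} with data $u_0$. Then, as $t\to\infty$,
\[
t^\alpha\|u(\cdot,t)-D_p(\cdot,t)\|_\infty+\int\big(t^{k\beta}+|x|^k\big)\,|u(x,t)-D_p(x,t)|\,dx\longrightarrow0 .
\]
\end{thm}

Our last result concerns data with no symmetry. We denote by $\Gamma$ the fundamental solution of the Laplacian, so that $\Delta\Gamma=\delta_0$.

\begin{thm}\label{thm:general}
Let $k=1$, and let $u_0$ be bounded and compactly supported, with zero mass and moment $p$. Then every sequence $\sigma_j\to\infty$ has a subsequence along which $u^{\sigma_j}$ converges, uniformly in $x$ for each $t>0$, to a multipole solution $U$ with moment $p$. In particular, $U$ satisfies \eqref{eq:monotone}. Moreover, there are compactly supported self-similar multipole solutions $\Phi^\pm$ with moment $p$ such that every such limit satisfies
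\begin{equation}\label{eq:squeeze}
\Gamma*\Phi^-\le\Gamma*U\le\Gamma*\Phi^+ .
\end{equation}
\end{thm}

Thus a solution with $M\ne0$ becomes symmetric about the axis $\R M$ and monotone in the polar angle. Theorem~\ref{thm:general} falls short of proving that $U=D_p$. It shows that this holds for all such data with moment $p$ if and only if $D_p$ is the only compactly supported self-similar multipole solution with that moment. We do not prove this uniqueness.

\medskip

We use the rescaling method of Kamin and V\'azquez \cite{KV88}, and the main task is to identify the limits. We compare a solution with its reflections in all hyperplanes through the origin. This is in the spirit of the rotating plane method, which Salda\~na and Weth \cite{SW} applied to uniformly parabolic equations under a reflection inequality on the initial data. We have no such inequality to start from, and no strong maximum principle. Instead we use the $L^1$ norm of a half-space weighted by the distance to its boundary, the norm associated with the conserved moment in \cite{HV}. It is scale invariant, and in this norm the difference between a solution and its reflection does not increase. Proposition~\ref{prop:order} analyzes the case of equality. Averaging over all hyperplanes gives the decay estimates needed for Theorem~\ref{thm:convergence}.

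\medskip

Section~\ref{sec:notation} collects standard facts. In Section~\ref{sec:symmetry} we prove the symmetry and uniqueness assertions of Theorem~\ref{thm:structure}. Section~\ref{sec:asymptotics} contains the rest of its proof and that of Theorem~\ref{thm:convergence}, and Theorem~\ref{thm:general} is proved in Section~\ref{sec:general}.

\section{Notation and preliminaries}\label{sec:notation}

We write $\R_+=(0,\infty)$, $\jap{x}=(1+|x|^2)^{1/2}$, $u(t)=u(\cdot,t)$ and $\kappa:=(n(m-1)+2)^{-1}$. The exponents satisfy
\begin{equation}\label{eq:exponents}
(m-1)\alpha=1-2\beta,\qquad m\alpha=1+(n+k-2)\beta,\qquad \alpha=n\kappa+2k\kappa\beta .
\end{equation}

A \emph{solution} with data $u_0\in L^1(\R^n)$ is the unique strong solution in $C([0,\infty);L^1)$. A function solves \eqref{eq:pme} for $t>0$ if it is a solution starting from each positive time. We use the following facts (see \cite{V}, and for (c) also \cite{DB,S}).

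\begin{enumerate}
\item[(a)] The flow preserves order and mass, is a contraction in $L^1$, and does not increase the $L^\infty$ norm.
\item[(b)] We have $\|u(t)\|_\infty\le C\|u_0\|_1^{2\kappa}t^{-n\kappa}$. In particular, $\|u(t)\|_\infty^{m-1}$ is integrable near $t=0$.
\item[(c)] On $\R^n\times[2s,\infty)$, a solution has a modulus of continuity depending only on $n$, $m$, $s>0$ and a bound for $\|u(s)\|_\infty$.
\item[(d)] Any two solutions satisfy Kato's inequality $\partial_t(u-v)_+\le\Delta(\phi(u)-\phi(v))_+$ in the sense of distributions.
\item[(e)] If $|u(s)|\le L$ and $u(s)$ vanishes outside $B_\rho$, then $u(s+t)$ vanishes outside the ball of radius $\rho+C(L^{m-1}t)^{1/2}$.
\end{enumerate}

Suppose that $u_0$ is bounded and vanishes outside $B_\rho$, and that $\|u(t)\|_\infty\le Lt^{-\gamma}$ with $0\le\gamma(m-1)<1$. Summing (e) over dyadic time intervals gives
\begin{equation}\label{eq:support}
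u(x,t)=0\quad\text{for}\quad|x|\ge\rho+C(n,m,\gamma,L)\,t^{(1-\gamma(m-1))/2}.
\end{equation}
For $\gamma=\alpha$, the last exponent equals $\beta$.

\begin{lem}\label{lem:moments}
Let $\jap{x}^ku_0\in L^1$. Then $\int\jap{x}^k|u(t)|$ is bounded on bounded time intervals, $\jap{x}^k|u|^m\in L^1(\R^n\times(0,T))$ for every $T$, and the moment of $u(t)$ is constant. If $0\le\psi\in C^2$ and $|D^j\psi|\le C\jap{x}^{k}$ for $j\le2$, then
\begin{equation}\label{eq:tested}
\int\psi|u(t)|\le\int\psi|u_0|+\int_0^t\!\!\int|u|^m\Delta\psi .
\end{equation}
\end{lem}
\begin{proof}
By (d) we have $\partial_t|u|\le\Delta|u|^m$, and by (b) the function $|u|^m$ is integrable on $\R^n\times(0,T)$. Hence \eqref{eq:tested} holds when $\psi$ is bounded in $C^2$. The weights $\psi=(\jap{x}/\jap{\ep x})^k$ satisfy $|\Delta\psi|\le C\psi$ uniformly for $0<\ep\le1$. Gronwall's inequality and (b) give the first two assertions as $\ep\to0$. These bounds allow us to remove a cutoff at infinity when testing the inequality with a general $\psi$, or the equation with $h\in\Harm$.
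\end{proof}

\begin{remark}\label{rem:compact}
Splitting the integral at $|x|=t^\beta$, we see that \eqref{eq:class} implies $\int|x|^k|U(t)|\le CA$. The class of multipole solutions with a given constant $A$ is invariant under rescaling. By (c), every sequence in this class has a locally uniformly convergent subsequence. By \eqref{eq:class}, the subsequence converges in $L^1(\jap{x}^kdx)$ at each time, and by (a) its limit belongs to the class.
\end{remark}

Let $h\in\Harm\setminus\{0\}$. The set $\{h=0\}$ is a union of $k$ hyperplanes, which we call the \emph{walls} of $h$. A component of $\{h>0\}$ is a \emph{chamber} of $h$. It is a half-space if $k=1$, and a sector of angle $\pi/k$ otherwise.

Let $\tau_h$ be the reflection in a wall. The reflections in two walls differ by a rotation through a multiple of $2\pi/k$. By \eqref{eq:standing}, the function $u\circ\tau_h$ does not depend on the choice of the wall. Therefore $u-u\circ\tau_h$ is odd across every wall of $h$, and vanishes there.

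\section{Symmetry of multipole solutions}\label{sec:symmetry}

We begin with the weighted contraction, including its case of equality.

\begin{lem}\label{lem:contraction}
Let $H$ be a chamber of $h$, and let $u,v$ be solutions with data in $L^1(\jap{x}^kdx)$ such that $u=v$ on $\partial H\times\R_+$. Put $d:=(u-v)_+$ and $g:=(\phi(u)-\phi(v))_+$. Then
\[ I(t):=\int_Hh(x)\,d(x,t)\,dx \]
is nonincreasing on $[0,\infty)$. If $I$ is constant, then $\partial_td=\Delta g$ in $H\times\R_+$.
\end{lem}
\begin{proof}
By (d), the distribution $\nu:=\Delta g-\partial_td$ is a nonnegative measure. Choose smooth convex functions $\zeta_\ep$ vanishing on $(-\infty,\ep]$, with $0\le\zeta_\ep'\le1$ and $\zeta_\ep(s)\to s_+$ uniformly. Let $h_\ep$ equal $\zeta_\ep(h)$ in $H$ and zero elsewhere. Then $h_\ep$ is smooth and subharmonic, and $\Delta h_\ep$ converges weakly to the measure $\Delta(h\mathbf 1_H)$, which is carried by $\partial H$.

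Let $\chi_R$ be a standard cutoff between $B_R$ and $B_{2R}$. For $0<s<t$,
\[
\int_s^t\!\!\int h_\ep\chi_R\,d\nu=\int h_\ep\chi_R\,\big(d(s)-d(t)\big)+\int_s^t\!\!\int g\,\Delta(h_\ep\chi_R).
\]
Since $g$ is continuous and vanishes on $\partial H$, the contribution of $g\chi_R\Delta h_\ep$ tends to zero with $\ep$. The terms containing derivatives of $\chi_R$ are bounded by $CR^{-2}\int_0^t\!\int\jap{x}^kg$. We send $\ep\to0$, after which $s=0$ is also allowed, and then send $R\to\infty$. By Lemma~\ref{lem:moments} and Fatou's lemma,
\[ 0\le\int_{H\times(s,t)}h\,d\nu\le I(s)-I(t). \]
Both assertions follow.
\end{proof}

The next proposition is our substitute for the strong maximum principle.

\begin{prop}\label{prop:order}
Let $H$ be a chamber of $h$, and let $U,V$ be multipole solutions with $U=V$ on $\partial H\times\R_+$. Then either $U\le V$ in $H\times\R_+$, or $U\ge V$ in $H\times\R_+$.
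\end{prop}
\begin{proof}
The functions $I_\pm(t):=\int_Hh\,(U-V)_\pm\,dx$ are bounded and nonincreasing, so they have limits $c_\pm$ as $t\to0$. It suffices to show that one of these limits is zero.

Rescaling both solutions replaces $I_\pm(t)$ by $I_\pm(\sigma t)$. By Remark~\ref{rem:compact}, we may pass to a limit along a sequence $\sigma\to0$, and so assume that $I_\pm\equiv c_\pm$. Put $d_\pm:=(U-V)_\pm$ and $g_\pm:=(\phi(U)-\phi(V))_\pm$. Lemma~\ref{lem:contraction}, applied from each positive time, gives
\begin{equation}\label{eq:split}
\partial_td_\pm=\Delta g_\pm\quad\text{in }H\times\R_+ .
\end{equation}

\emph{Step 1: at a fixed point of $H$, the function $U-V$ never changes sign.} Suppose instead that $d_+(x_0,t_1)>0$ and $d_-(x_0,t_2)>0$ with $t_1<t_2$. The opposite order is treated in the same way. Choose a closed ball $\bar B_\rho(x_0)\subset H$ on which $d_-(\cdot,t_2)>0$, and set
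\[ q:=(\rho^2-|x-x_0|^2)_+,\qquad\chi:=q^3\in C_c^2(H). \]
We have $\Delta\chi=6q\,(4|x-x_0|^2-nq)$. This is negative only where $q>4\rho^2/(n+4)$, and so $\Delta\chi\ge-C\chi$. Since $U$ and $V$ are bounded for $t\ge t_1$ and $m>1$, we also have $0\le g_+\le Ld_+$ for such $t$ and some $L$. By \eqref{eq:split},
\[ \frac{d}{dt}\int\chi\,d_+=\int g_+\Delta\chi\ge-CL\int\chi\,d_+ . \]
The integral $\int\chi\,d_+$ is positive at time $t_1$, and hence at time $t_2$. This is impossible, because $d_+(\cdot,t_2)$ vanishes on the ball.

\emph{Step 2: integration in time.} Define
\[ \Pi_\pm(x):=\int_0^\infty g_\pm(x,t)\,dt,\qquad x\in H. \]
By \eqref{eq:class} and \eqref{eq:exponents},
\[ \int|x|^{k+1}g_\pm(t)\le Ct^{3\beta-1}\qquad\text{and}\qquad g_\pm(t)\le Ct^{-m\alpha}. \]
Since $m\alpha>1$ and $0\notin H$, the functions $\Pi_\pm$ are locally integrable in $H$. The bounds \eqref{eq:class} also show that $d_\pm(t)\to0$ in $L^1_{\rm loc}(H)$, both as $t\to0$ and as $t\to\infty$. Integrating \eqref{eq:split} over $\R_+$, we find that $\Delta\Pi_\pm=0$ in $H$.

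Thus each $\Pi_\pm$ agrees almost everywhere with a nonnegative harmonic function. If both $c_\pm$ were positive, neither harmonic function would vanish identically. Both would then be positive in the connected set $H$. At almost every $x\in H$ the function $U-V$ would take both signs, in contradiction to Step 1.
\end{proof}

\begin{proof}[Proof of \eqref{eq:monotone}]
Let $x\ne y$, $|x|=|y|$ and $p(x)\ge p(y)$. Let $\tau$ be the orthogonal reflection which exchanges $x$ and $y$. The elements of $\Harm$ which are odd under $\tau$ form a line, spanned by some $h$, and we may take $\tau_h=\tau$.

If $h(x)=0$, then $U(x,t)=U(y,t)$, since $U-U\circ\tau$ vanishes on the walls. Otherwise we may assume that $x$ lies in a chamber $H$ of $h$. Evaluating the identity
\[ p-p\circ\tau=2\frac{(h,p)}{(h,h)}\,h \]
at $x$, we see that $(h,p)\ge0$. The product $h\,(U-U\circ\tau)$ is even across every wall, and the walls divide $\R^n$ into $2k$ pieces. Therefore
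\[ \int_Hh\,(U-U\circ\tau)=\frac1{2k}\int_{\R^n}h\,(U-U\circ\tau)=\frac{(h,p)}k\ge0 \]
at every time. By Proposition~\ref{prop:order}, the function $U-U\circ\tau$ has one sign in $H\times\R_+$. It must be nonnegative there, and so $U(x,t)\ge U(y,t)$.
\end{proof}

\begin{lem}\label{lem:unique}
For $p\ne0$, there is at most one multipole solution with moment $p$ which is odd across the walls of $p$. Any such solution is self-similar.
\end{lem}
\begin{proof}
Let $U,V$ be two such solutions, and let $H$ be a chamber of $p$. Both vanish on $\partial H$, so they are ordered in $H$ by Proposition~\ref{prop:order}. Since
\[ \int_Hp\,U=\frac{(p,p)}{2k}=\int_Hp\,V, \]
they agree in $H$, and by reflection everywhere. Taking $V=U^\sigma$ gives the last assertion.
\end{proof}

\section{Asymptotic convergence of antisymmetric solutions}\label{sec:asymptotics}

To apply Section~\ref{sec:symmetry}, we need bounds which are invariant under rescaling. We obtain them by averaging Lemma~\ref{lem:contraction} over all reflections. For $\xi,e\in S:=\partial B_1$, write $\xi^e:=\xi-2(\xi\cdot e)e$.

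\begin{lem}\label{lem:sphere}
If $f\in L^1(S)$ has mean zero, then
\[ \int_S|f|\le C(n)\int_S\int_S|\xi\cdot e|\,|f(\xi)-f(\xi^e)|\,d\xi\,de . \]
\end{lem}
\begin{proof}
Each cap $\{\zeta\in S:|\zeta-\xi|<1\}$ covers less than half of $S$. Given $\xi,\eta\in S$, the set of $\zeta$ at distance at least one from both points therefore has measure at least $c(n)>0$. We average the triangle inequality over these $\zeta$ to obtain
\[ \int_S|f|\le C\iint|f(\xi)-f(\eta)|\,d\xi\,d\eta\le C\iint_{|\xi-\zeta|\ge1}|f(\xi)-f(\zeta)|\,d\xi\,d\zeta . \]
For fixed $\xi$, the map $e\mapsto\xi^e$ is $4$-Lipschitz and sends $\{\xi\cdot e\ge1/2\}$ onto $\{|\xi-\zeta|\ge1\}$. The area formula completes the proof.
\end{proof}

\begin{lem}\label{lem:decay}
Under the hypotheses of Theorem~\ref{thm:convergence},
\begin{equation}\label{eq:decay}
\sup_{t>0}\Big(t^\alpha\|u(t)\|_\infty+\int|x|^k|u(t)|\Big)<\infty .
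\end{equation}
\end{lem}
\begin{proof}
We apply Lemma~\ref{lem:contraction} to $u$ and $u\circ\tau_h$, in both orders and in all chambers of $h$ and $-h$. The result is
\begin{equation}\label{eq:reflect}
\int|h|\,|u(t)-u(t)\circ\tau_h|\le2\int|h|\,|u_0| .
\end{equation}
By uniqueness $u(t)\circ O=-u(t)$, so $u(t)$ has mean zero on every sphere centered at the origin.

If $k=1$, we take $h=x\cdot e$, integrate \eqref{eq:reflect} over $e\in S$, and use Lemma~\ref{lem:sphere} on each sphere. If $k\ge2$, we take $h=r^k\sin k(\theta-\theta_0)$ and integrate over $\theta_0$. On each circle $u$ is a function of the angle $k\theta$, and Lemma~\ref{lem:sphere} applies in that variable. In both cases,
\[ \int|x|^k|u(t)|\le C\int|x|^k|u_0| . \]

It follows that $\|u(t)\|_1\le CR^n\|u(t)\|_\infty+CR^{-k}$ for all $R>0$. Optimizing in $R$ gives $\|u(t)\|_1\le C\|u(t)\|_\infty^{k/(n+k)}$. Put $y(t):=t^\alpha\|u(t)\|_\infty$. From (b) on the interval $[t,2t]$, and from \eqref{eq:exponents}, we obtain
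\[ y(2t)\le C\,y(t)^\vartheta,\qquad\vartheta:=\frac{2k\kappa}{n+k}<1 . \]
As $\alpha>n\kappa$, the function $y$ is bounded on $(0,1]$ by (b). Iterating the last inequality, we see that it is bounded on $\R_+$.
\end{proof}

\begin{lem}\label{lem:limits}
Suppose that $\jap{x}^ku_0\in L^1$ and that \eqref{eq:decay} holds. Then every sequence $\sigma_j\to\infty$ has a subsequence along which $u^{\sigma_j}$ converges to a multipole solution with the same moment as $u_0$. At each time $t>0$, the convergence holds in $L^\infty$ and in $L^1(\jap{x}^kdx)$.
\end{lem}
\begin{proof}
The bound \eqref{eq:decay} holds for every $u^\sigma$, with the same constant. By (c), a subsequence converges locally uniformly to a function $U$ with $|U|\le Ct^{-\alpha}$.

It remains to control the tails. Splitting at $|x|=t^\beta$ gives $\int|x|^{k-1}|u^\sigma(t)|\le Ct^{-\beta}$, and hence
\[ \int|x|^{k-1}|u^\sigma(t)|^m\le Ct^{\beta-1}. \]
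The weight $\psi_R:=|x|^{k+1}/\jap{x/R}$ satisfies $|\Delta\psi_R|\le C|x|^{k-1}$, with $C$ independent of $R$. By \eqref{eq:tested} and a change of variables,
\[ \int\psi_R|u^\sigma(t)|\le\int\min\{\sigma^{-\beta}|x|,R\}\,|x|^k|u_0|\,dx+Ct^\beta . \]
The first term on the right tends to zero as $\sigma\to\infty$, by dominated convergence. Sending $\sigma\to\infty$ and then $R\to\infty$, we find that $U$ satisfies \eqref{eq:class}. Since $\psi_R\ge R|x|^k/2$ for $|x|\ge R$, we also have
\[ \limsup_{\sigma\to\infty}\int_{|x|\ge R}|x|^k|u^\sigma(t)|\le\frac{Ct^\beta}R . \]
Thus the subsequence converges in $L^1(\jap{x}^kdx)$ at each time. The moment passes to the limit, and $U$ is a solution by (a). Finally, convergence in $L^1$ and the common modulus of continuity imply uniform convergence on $\R^n$.
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:structure}]
The data $u_0:=(n+2k)\,p\,\mathbf 1_{B_1}$ have moment $p$ and are odd across the walls of $p$. Lemmas~\ref{lem:decay} and~\ref{lem:limits} produce a multipole solution $D_p$ with the same two properties. It is unique and self-similar by Lemma~\ref{lem:unique}, and it vanishes for $|x|\ge Ct^\beta$ by \eqref{eq:support}.
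\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:convergence}]
Let $U$ be any limit given by Lemmas~\ref{lem:decay} and~\ref{lem:limits}. We have $U\circ O=-U$ and $p\circ O=-p$. By \eqref{eq:monotone}, the value $U(x,t)$ depends only on $|x|$, $p(x)$ and $t$.

If $p=0$, then $U=U\circ O=-U$, and so $U=0$. If $p\ne0$ and $\tau$ is the reflection in a wall of $p$, then $|\tau x|=|Ox|$ and $p(\tau x)=-p(x)=p(Ox)$. Therefore
\[ U(\tau x,t)=U(Ox,t)=-U(x,t), \]
and $U=D_p$ by Lemma~\ref{lem:unique}. Thus the whole family $u^\sigma(\cdot,1)$ converges to $D_p(\cdot,1)$ in $L^\infty$ and in $L^1(\jap{x}^kdx)$. Taking $\sigma=t$ and undoing the rescaling gives the theorem.
\end{proof}

\section{Solutions without symmetry}\label{sec:general}

In this section $k=1$. Let $u_0$ be bounded and compactly supported, with zero mass, and let $W(t):=\Gamma*u(t)$ be the \emph{potential} of $u$. Then $|W|\le C\jap{x}^{1-n}$ on bounded time intervals. The functions $W(t)-W(s)$ and $\int_s^t\phi(u)$ have the same Laplacian and vanish at infinity, so they are equal. That is,
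\begin{equation}\label{eq:dual}
W_t=\phi(\Delta W).
\end{equation}
This is the dual porous medium equation, studied in one dimension by Bernis, Hulshof and V\'azquez \cite{BHV}.

\begin{lem}\label{lem:comparison}
Let $W_1,W_2$ be continuous on $\R^n\times[t_0,\infty)$ and tend to zero as $|x|\to\infty$, locally uniformly in $t$. Assume that their time derivatives and distributional Laplacians are continuous for $t>t_0$. If $W_1$ is a subsolution and $W_2$ a supersolution of \eqref{eq:dual}, then
\[ W_1-W_2\le\sup\,(W_1(t_0)-W_2(t_0))_+ . \]
\end{lem}
\begin{proof}
Otherwise, for some $\ep>0$ and $T$, the function $W_1-W_2-\ep(t-t_0)$ attains its maximum over $\R^n\times[t_0,T]$ at a point with $t>t_0$. At that point $\Delta W_1\le\Delta W_2$, since a strictly subharmonic function has no local maximum. We obtain the contradiction $\ep\le\phi(\Delta W_1)-\phi(\Delta W_2)\le0$.
\end{proof}

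We now use the homogeneity argument of B\'enilan and Crandall \cite{BC}. The function $\lambda^{1/(m-1)}W(x,\lambda t)$ also solves \eqref{eq:dual}. By Lemma~\ref{lem:comparison}, it differs from $W$ by at most $|\lambda^{1/(m-1)}-1|\,\|W(0)\|_\infty$, and $|W|\le\|W(0)\|_\infty$. Differentiating at $\lambda=1$ gives
\begin{equation}\label{eq:BC}
\|u(t)\|_\infty^m=\|W_t(t)\|_\infty\le\frac{2\|W(0)\|_\infty}{(m-1)t}.
\end{equation}
To estimate $W$, we build a supersolution from solutions of linear equations.

\begin{lem}\label{lem:barrier}
There are a constant $\theta>0$ and a smooth function $P$, comparable to $\jap{y}^{1-n}$, such that
\begin{equation}\label{eq:barrier}
-y\cdot\nabla P-(n-1)P\ge\theta^{1-m}\phi(\Delta P)\quad\text{in }\R^n .
\end{equation}
\end{lem}
\begin{proof}
Write $r=|y|$ and $\mathcal N:=\Delta+y\cdot\nabla+(n-1)$. Define
\[ G:=e^{-r^2/2},\qquad T:=\int_0^1\mu(s)\,e^{-sr^2/2}\,ds,\qquad\mu(s):=s^{(n-3)/2}(1-s)^{-1/2}. \]
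Then $\mathcal NG=-G$. We also have $\mathcal NT=0$, because
\[ \mu(s)\,\mathcal Ne^{-sr^2/2}=\partial_s\big(2s(1-s)\mu(s)e^{-sr^2/2}\big). \]
The function $T$ is comparable to $\jap{y}^{1-n}$, and $\Delta T$ is bounded. Substituting $z=sr^2$, we find that
\[ \lim_{r\to\infty}r^{n+1}\Delta T=\int_0^\infty z^{\frac{n-1}2}(z-n)e^{-z/2}\,dz=\int_0^\infty z^{\frac{n-1}2}e^{-z/2}\,dz>0 . \]
Hence $\Delta T$ and $\Delta G=(r^2-n)G$ are both nonnegative outside some ball $B_{R_0}$.

Put $b:=e^{-(n-1)/2}$ and $\theta:=2b/3$. We have $\sup\Delta G=2e^{-3/2}b<b/2$, while $\Delta G\le-b$ for $r^2\le n-1$. It follows that $\Delta G+G=(r^2-n+1)G$ has a positive lower bound $c$ on the compact set
\[ K:=\bar B_{R_0}\cap\{\Delta G\ge-5b/6\}. \]
Let $P:=G+\ep T$, where $\ep>0$ and $\ep\|\Delta T\|_\infty\le\min\{b/6,c\}$. Then $\Delta P\le\theta$, and the left side of \eqref{eq:barrier} equals $\Delta P+G$.

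If $0\le\Delta P\le\theta$ or $\Delta P\le-\theta$, then $\theta^{1-m}\phi(\Delta P)\le\Delta P$, and \eqref{eq:barrier} holds. If $-\theta<\Delta P<0$, then $y\in K$. In that case the left side of \eqref{eq:barrier} is nonnegative and the right side is negative.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
\emph{Step 1: compactness.} Choose $A>0$ so that $|W(0)|\le AP$, and define
\[ \overline W(x,t):=AR(t)^{1-n}P\big(x/R(t)\big),\qquad R(t):=\big(1+\beta^{-1}(A\theta)^{m-1}t\big)^\beta . \]
Since $R'=(A\theta)^{m-1}R^{\,n-(n+1)m}$, inequality \eqref{eq:barrier} says that $\overline W$ is a supersolution of \eqref{eq:dual}. Comparing it with $\pm W$ gives $\|W(t)\|_\infty\le Ct^{-(n-1)\beta}$. We apply \eqref{eq:BC} on $[t/2,t]$, and then use \eqref{eq:exponents} and \eqref{eq:support}, to obtain
\[ \|u(t)\|_\infty\le Ct^{-\alpha},\qquad u(x,t)=0\quad\text{for }|x|\ge C(1+t^\beta). \]
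As $u$ is also bounded, \eqref{eq:decay} holds. The first assertions of the theorem follow from Lemma~\ref{lem:limits} and Theorem~\ref{thm:structure}.

\emph{Step 2: the upper envelope.} Let $\mathcal S$ be the set of all rescaled limits of $u$. It is invariant under rescaling. There is one constant $C$ such that every $U\in\mathcal S$ satisfies $|U|\le Ct^{-\alpha}$ and vanishes for $|x|\ge Ct^\beta$. Each $U$ has zero mass and first moment $M$.

By \eqref{eq:dual}, the potential $\Gamma*U$ is independent of $t$ in the region $|x|>Ct^\beta$. We send $t\to0$ and expand $\Gamma$ to first order, and find that it equals $W_*:=-M\cdot\nabla\Gamma$ there. Define
\[ Z:=\sup_{U\in\mathcal S}\Gamma*U . \]
Then $z:=Z(\cdot,1)$ is bounded and Lipschitz, and $z=W_*$ outside a ball. Potentials rescale according to $W^\sigma(x,t):=\sigma^{(n-1)\beta}W(\sigma^\beta x,\sigma t)$, and we have $Z^\sigma=Z$ for all $\sigma$.

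\emph{Step 3: evolution of the envelope.} Let $z_j\to z$ be mollifications by radial kernels. They equal $W_*$ outside a fixed ball. Therefore $\Delta z_j$ is compactly supported, with zero mass and first moment $M$, and $z_j$ is its potential. Let $v_j$ be the solution with data $\Delta z_j$ at time $1$.

By Lemma~\ref{lem:comparison}, the potentials of the $v_j$ converge uniformly on $\R^n\times[1,\infty)$ to a function $Y$ with $Y(1)=z$. By \eqref{eq:BC}, we have $|v_j|\le C(t-1)^{-1/m}$. Then \eqref{eq:support} bounds the supports of the $v_j$ uniformly on bounded time intervals. By (a) and (c), the $v_j$ converge for $t>1$ to a solution $v$ with potential $Y$, zero mass and moment $p$.

Lemma~\ref{lem:comparison} gives $Y\ge\Gamma*U$ for every $U\in\mathcal S$, so that $Y\ge Z$ for $t\ge1$. For $\sigma\ge1$ we thus have $Y^\sigma(1)\ge z=Y(1)$, and a second comparison gives $Y^\sigma\ge Y$. Rescaling this inequality, we see that $Y^\sigma(x,t)$ is nondecreasing in $\sigma$ once $\sigma t\ge1$.

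Step 1 applies to the solution with data $v(\cdot,2)$, and by (c) a fixed shift in time does not affect rescaled limits. Thus $v^\sigma$ has limits along subsequences, which are compactly supported multipole solutions with moment $p$. They all have the potential $\lim_{\sigma\to\infty}Y^\sigma$, so there is only one, which we call $\Phi^+$. Being the unique limit, $\Phi^+$ is self-similar, and $\Gamma*\Phi^+\ge Z$. This is the upper bound in \eqref{eq:squeeze}. The lower bound follows by applying the same argument to $-u$.
\end{proof}

\begin{remark}
What remains of the problem for general data is an elliptic question. Let $f$ be a continuous, compactly supported solution of
\[ \Delta\phi(f)+\beta\,y\cdot\nabla f+(n+1)\beta f=0\quad\text{in }\R^n, \]
with $M=\int yf\,dy\ne0$. By \eqref{eq:monotone}, the function $f$ depends only on $|y|$ and $M\cdot y$, and is nondecreasing in the second variable. Must it be odd in that variable? A positive answer would give $\Phi^\pm=D_p$ in Theorem~\ref{thm:general} whenever $p\neq0$.
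\end{remark}

\begin{thebibliography}{99}

\bibitem{BZ} G.~I. Barenblatt and Ya.~B. Zel'dovich. On dipole-type solutions in problems of nonstationary filtration of gas under polytropic regime. \emph{Prikl. Mat. Mekh.}, 21:718--720, 1957.

\bibitem{BC} Ph. B\'enilan and M.~G. Crandall. Regularizing effects of homogeneous evolution equations. In \emph{Contributions to analysis and geometry}, pages 23--39. Johns Hopkins Univ. Press, 1981.

\bibitem{BHV} F. Bernis, J. Hulshof, and J.~L. V\'azquez. A very singular solution for the dual porous medium equation and the asymptotic behaviour of general solutions. \emph{J. Reine Angew. Math.}, 435:1--31, 1993.

\bibitem{CQW} C. Cort\'azar, F. Quir\'os, and N. Wolanski. Near field asymptotic behavior for the porous medium equation on the half-line. \emph{Adv. Nonlinear Stud.}, 17, 2017. arXiv:1603.05936.

\bibitem{DB} E. DiBenedetto. Continuity of weak solutions to a general porous medium equation. \emph{Indiana Univ. Math. J.}, 32:83--118, 1983.

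\bibitem{FK} A. Friedman and S. Kamin. The asymptotic behavior of gas in an $n$-dimensional porous medium. \emph{Trans. Amer. Math. Soc.}, 262:551--563, 1980.

\bibitem{HV} J. Hulshof and J.~L. V\'azquez. The dipole solution for the porous medium equation in several space dimensions. \emph{Ann. Scuola Norm. Sup. Pisa Cl. Sci. (4)}, 20(2):193--217, 1993.

\bibitem{KV88} S. Kamin and J.~L. V\'azquez. Fundamental solutions and asymptotic behaviour for the $p$-Laplacian equation. \emph{Rev. Mat. Iberoamericana}, 4(2):339--354, 1988.

\bibitem{KV91} S. Kamin and J.~L. V\'azquez. Asymptotic behaviour of solutions of the porous medium equation with changing sign. \emph{SIAM J. Math. Anal.}, 22:34--45, 1991.

\bibitem{S} P.~E. Sacks. Continuity of solutions of a singular parabolic equation. \emph{Nonlinear Anal.}, 7:387--409, 1983.

\bibitem{SW} A. Salda\~na and T. Weth. Asymptotic axial symmetry of solutions of parabolic equations in bounded radial domains. \emph{J. Evol. Equ.}, 12:697--712, 2012.

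\bibitem{V} J.~L. V\'azquez. \emph{The porous medium equation: mathematical theory}. Oxford University Press, 2007.

\end{thebibliography}

\end{document}
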